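\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\del}{\setminus}
\newcommand{\con}{/}

\title[Excluding a Uniform Minor]{The Number of Matroids Excluding a Uniform Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $m(n)$ be the number of matroids on an $n$-element set. We show that the number of these with no $U_{3,k}$-minor is $m(n)^{o(1)}$ if $k \le 14$, and exceeds $m(n)^{0.288}$ for all large $n$ if $k \ge 15$. We also decide, for all but finitely many matroids $N$, whether only $m(n)^{o(1)}$ of them have no $N$-minor.
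\end{abstract}
\maketitle

\section{Introduction}

For a class $\cM$ of matroids, let $m_{\cM}(n)$ be the number of matroids in $\cM$ with ground set $\{1,\dotsc,n\}$, and let $m(n)$ be the number of all matroids on this set. We call $\cM$ \textit{small} if $m_{\cM}(n) \le m(n)^{o(1)}$. We write $\Ex(N)$ for the class of matroids with no $N$-minor, and use the same notation when a set of matroids is excluded.

Pendavingh and van der Pol \cite{pv1} proved that $\Ex(N)$ is small when $N$ is $U_{2,k}$, $U_{3,6}$, $P_6$, $Q_6$ or $R_6$, and that $\Ex(M(K_4))$ is not. They singled out $U_{3,7}$ as the first uniform matroid beyond the reach of their method. They later showed \cite{pv3} that almost all matroids have any given uniform minor. That result says that $m_{\Ex(U)}(n) = o(m(n))$ for uniform $U$, and does not determine whether $\Ex(U)$ is small. We settle this question in rank three:

\begin{theorem}\label{rankthree}
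Let $k \ge 3$ be an integer. The class $\Ex(U_{3,k})$ is small if and only if $k \le 14$.
\end{theorem}

One direction comes from a construction, which also shows that excluding a large uniform matroid has little effect on the logarithm of the number of matroids. For a prime power $q$, let $\kappa_q = \prod_{i \ge 1}(1-q^{-i})$. We have $\kappa_2 = 0.2887\ldots$, and $\kappa_q \to 1$ as $q \to \infty$.

\begin{theorem}\label{lower}
If $q$ is a prime power and $\cM = \Ex(U_{3,2q^2+2q+3})$, then
\[ m_{\cM}(n) \ge m(n)^{\kappa_q - o(1)}. \]
For $q = 2$, the same bound holds for $\cM = \Ex(\{U_{3,15},U_{6,12},U_{12,15}\})$.
\end{theorem}

The other direction is a special case of a theorem about arbitrary minor-closed classes.

\begin{theorem}\label{upper}
If $\cM$ is a minor-closed class of matroids, then either
\begin{enumerate}
\item $\cM$ is small, or
\item $\cM$ contains both $U_{5,16}$ and $U_{11,16}$, or
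\item\label{allthree} $\cM$ contains all uniform matroids of rank $3$ and all uniform matroids of corank $3$.
\end{enumerate}
\end{theorem}

The uniform matroids in these two theorems complement one another exactly, so Theorem~\ref{rankthree} extends to sets of excluded minors.

\begin{corollary}\label{sets}
Let $\cU$ be a set of uniform matroids, one of which has rank $3$ or corank $3$. Then $\Ex(\cU)$ is small if and only if some member of $\cU$ has rank or corank at most $2$, or is a minor of $U_{5,16}$ or of $U_{11,16}$.
\end{corollary}

For a single excluded minor, uniform or not, we obtain the answer with finitely many exceptions.

\begin{corollary}\label{single}
Let $N$ be a matroid with at least $205$ elements. Then $\Ex(N)$ is small if and only if $N$ is sparse paving and has rank or corank at most $2$.
\end{corollary}

Our results decide whether $\Ex(U)$ is small for every uniform matroid $U$, except for the minors of $U_{5,16}$ and $U_{11,16}$ whose rank and corank are both at least $4$. We have not resolved these cases. We expect that outcome~(\ref{allthree}) can be dropped from Theorem~\ref{upper}, which amounts to the following:

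\begin{conjecture}
The class $\Ex(U_{5,16})$ is small.
\end{conjecture}

The matroids in Theorem~\ref{lower} arise from a $\GF(q)$-representable matroid by taking one free lift and one free projection, and then turning many bases into circuit-hyperplanes. In the rank-$3$ minors of such a matroid, the points of $\PG(2,q)$ can appear as long lines. For $q=2$ there are seven such lines, and two points from each give a $U_{3,14}$-restriction.

The proof of Theorem~\ref{upper} reverses this construction. A class that is not small contains matroids with many circuit-hyperplanes, and the contractions of these matroids are rich in long lines. We regard the lines as the elements of a new matroid, which undoes the lift. Doing the same in the dual undoes the projection. In the matroid that remains, a random set of the right size is nearly a basis with probability bounded away from zero, and the Growth Rate Theorem yields a projective geometry minor. We carry this minor back by contracting suitably chosen points on the lines.

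\section{Preliminaries}

Our matroid terminology is that of Oxley \cite{oxley}, and all classes are closed under isomorphism. \textit{Points} and \textit{lines} are flats of rank $1$ and $2$ respectively. The \textit{nullity} of a set $X$ in $M$ is $|X| - r_M(X)$, and a \textit{non-basis} is a dependent set of size $r(M)$. We abbreviate $X \cup \{e\}$ and $X - \{e\}$ to $X+e$ and $X-e$. Logarithms have base $2$, and we set
\[ \mu_n = \frac{1}{n}\binom{n}{\lfloor n/2 \rfloor}. \]

The \textit{Johnson graph} $J(n,r)$ has the $r$-subsets of $\{1,\dotsc,n\}$ as its vertices, two being adjacent if they share $r-1$ elements. The circuit-hyperplanes of a rank-$r$ matroid form a stable set in this graph. A matroid is \textit{sparse paving} if all of its non-bases are circuit-hyperplanes. For $0 < r < n$, the sparse paving matroids of rank $r$ correspond bijectively to the stable sets of $J(n,r)$. Let $s(n)$ be the number of sparse paving matroids on $\{1,\dotsc,n\}$.

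In the next theorem, the lower bound is due to Knuth \cite{knuth} and Graham and Sloane \cite{gs}, the upper bound to Bansal, Pendavingh and van der Pol \cite{bpv}, and the last statement to Pendavingh and van der Pol \cite{pv2}.

\begin{theorem}\label{counts}
We have $\mu_n \le \log s(n) \le \log m(n) \le (2+o(1))\mu_n$. Moreover, $\log s(n) = (1-o(1))\log m(n)$.
\end{theorem}

Thus $\cM$ is small exactly when $\log(1+m_{\cM}(n)) = o(\mu_n)$. We need the following part of the Growth Rate Theorem of Geelen, Kung and Whittle \cite{gkw}.

\begin{theorem}\label{grt}
For all integers $k,g \ge 2$ there is a real number $c > 0$ such that, if $M$ has no $U_{2,k}$-minor and no $\PG(g-1,q)$-minor for any prime power $q$, then $M$ has at most $c\,r(M)^2$ points.
\end{theorem}

We also use Shearer's inequality \cite{cgfs}, in this form:

\begin{theorem}\label{shearer}
Let $\cS$ be a nonempty family of subsets of a finite set $\Omega$, and let $B$ be a random subset of $\Omega$ containing each element with probability at least $\kappa$. Then $|\{S \cap B: S \in \cS\}| \ge |\cS|^{\kappa}$ for some outcome of $B$.
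\end{theorem}

\section{The Construction}

In this section we prove Theorem~\ref{lower}. A matroid $R$ is \textit{nearly uniform} if every set of size $r(R)$ has nullity at most $1$. The nullity of such a set in $R$ equals the nullity of its complement in $R^*$, so this property is preserved by duality. These are the $(2,2)$-uniform matroids of Drummond \cite{drummond}, who classified the binary ones. We prove directly the few facts that we need.

\begin{lemma}\label{nearlyuniform}
Let $q$ be a prime power.
\begin{enumerate}[(i)]
\item\label{nu3} A nearly uniform $\GF(q)$-representable matroid of rank $3$ has at most $2(q^2+q+1)$ elements.
\item\label{nu6} No binary matroid with rank $6$ and $12$ elements is nearly uniform.
\item\label{nu5} For $a \in \{5,11\}$, the geometry $\PG(10,q)$ has a connected, nearly uniform restriction with rank $a$ and $16$ elements.
\end{enumerate}
\end{lemma}
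\begin{proof}
For (\ref{nu3}), if there is a loop, then deleting it leaves a simple matroid. Otherwise, each point has at most two elements.

Suppose that $12$ vectors in $\GF(2)^6$ contradict (\ref{nu6}). They have $79 > 2^6$ subsets of size at most $2$, so two of these subsets have the same sum. Hence some four of the vectors lie in a $3$-dimensional subspace $W$. Any two of the other eight vectors must be independent modulo $W$. This is impossible, as $\GF(2)^6/W$ has only seven nonzero vectors.

For (\ref{nu5}), let $R$ be represented over $\GF(q)$ by the vectors $(1,x)$ with $x \in \{0,1\}^4$. A $d$-dimensional affine subspace of $\GF(q)^4$ projects injectively onto some $d$ coordinates, so a set of rank $i \ge 1$ in $R$ has at most $2^{i-1}$ elements. It follows that $R$ is nearly uniform of rank $5$, and that $R$ and $R^*$ are simple. A separation of $R$ would give $16 \le 2^{i-1} + 2^{4-i}$ for some $1 \le i \le 4$, so $R$ is connected. Now $R$ and $R^*$ are the required matroids.
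\end{proof}

If $A$ is an $r \times n$ matrix, then let $\cB(A)$ be the family of $r$-subsets of $\{1,\dotsc,n\}$ that index nonsingular submatrices.

\begin{lemma}\label{construction}
Let $0 < r < n$, and let $A$ be an $r \times n$ matrix of rank $r$ over $\GF(q)$. Let $\cB^+$ be the family of $r$-sets of nullity at most $1$ in $M(A)$. If $S \subseteq \cB(A)$ is stable in $J(n,r)$, then $\cB^+ - S$ is the set of bases of a matroid $M$. If $M$ has a $U_{a,b}$-minor, then there is a nearly uniform $\GF(q)$-representable matroid with rank $a$ and $b$ elements.
\end{lemma}
\begin{proof}
The family $\cB^+$ is the set of bases of the truncation of the Higgs lift of $M(A)$, which has rank function $\min(|X|,r_{M(A)}(X)+1,r)$. Every neighbour in $J(n,r)$ of a member of $S$ lies in $\cB^+ - S$. In particular, $\cB^+ - S \ne \varnothing$.

To verify the exchange axiom, let $B_1,B_2 \in \cB^+ - S$ and $x \in B_1 - B_2$. We may assume that $|B_2 - B_1| \ge 2$. There is some $y \in B_2 - B_1$ with $B_1 - x + y \in \cB^+$. If this set is in $S$, then for any other $y' \in B_2 - B_1$, its neighbour $B_1 - x + y'$ is in $\cB^+ - S$. So $M$ is a matroid.

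If $M$ has a $U_{a,b}$-minor, then there are disjoint sets $F$ and $Y$, of sizes $r-a$ and $b$, such that $F \cup X \in \cB^+$ for every $a$-subset $X$ of $Y$. Let $W$ be an $(r-a)$-dimensional subspace of $\GF(q)^r$ containing the columns indexed by $F$. Modulo $W$, the columns indexed by $Y$ form an $a \times b$ matrix in which any $a$ columns have rank at least $a-1$. If this matrix has rank $a-1$, then replace a redundant row by a vector outside the row space, which does not decrease the rank of any set of columns. The resulting matrix represents the required matroid.
\end{proof}

It remains to choose $A$ so that $\cB(A)$ has many stable subsets. We use the fact that bases have positive density over a finite field, which Ellis, Ivan and Leader \cite{eil} exploited in the Tur\'an problem for daisies.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $n$ be large. There is some $0<r<n$ for which $J(n,r)$ has at least $s(n)/(n+1)$ stable sets. If $A$ is a uniformly random $r \times n$ matrix over $\GF(q)$, then each $r$-set is in $\cB(A)$ with probability at least $\kappa_q$. By Theorems~\ref{shearer} and~\ref{counts}, there is some $A$ for which $\cB(A)$ has at least
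\[ \left(\frac{s(n)}{n+1}\right)^{\kappa_q} = m(n)^{\kappa_q-o(1)} \]
stable subsets. In particular, $A$ has rank $r$. Lemma~\ref{construction} gives a different matroid for each of these subsets. By Lemma~\ref{nearlyuniform}(\ref{nu3}), none of them has a $U_{3,2q^2+2q+3}$-minor. If $q = 2$, then Lemma~\ref{nearlyuniform}(\ref{nu6}) and the dual of Lemma~\ref{nearlyuniform}(\ref{nu3}) also exclude $U_{6,12}$ and $U_{12,15}$.
\end{proof}

\section{Finding Circuit-Hyperplanes}

We now start the proof of Theorem~\ref{upper}, by reducing it to a statement about individual matroids.

\begin{definition}
Let $\delta > 0$. A matroid with $n$ elements and rank $r$ is \textit{$\delta$-crowded} if $n/3 \le r \le 2n/3$, and it has at least $\frac{\delta}{n}\binom{n}{r}$ circuit-hyperplanes.
\end{definition}

The encoding in the next proof begins with that of \cite{bpv}, which combines a procedure of Kleitman and Winston \cite{kw} with covers of non-bases by flats. A refinement that likewise isolates the circuit-hyperplanes appears in \cite{pv3}.

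\begin{lemma}\label{crowded}
If $\cM$ is a minor-closed class that is not small, then there is some $\delta > 0$ such that $\cM$ contains arbitrarily large $\delta$-crowded matroids.
\end{lemma}
\begin{proof}
Suppose that there is no such $\delta$. Then the $n$-element members of $\cM$ with rank in $[n/3,2n/3]$ have $o(\mu_n)$ circuit-hyperplanes. Let
\[ \theta = \limsup_{n \to \infty} \frac{\log(1+m_{\cM}(n))}{\mu_n}, \]
which is finite by Theorem~\ref{counts}. Fix an integer $K \ge 1$. It suffices to show that $\theta \le 5/K$.

At most $2^{o(\mu_n)}$ matroids on $\{1,\dotsc,n\}$ have rank $r$ outside $[n/3,2n/3]$, since $\binom{n}{r}$ is then exponentially smaller than $\mu_n$. We count the others in two claims.

\begin{claim}
At most $2^{(1-2^{-K})\theta\mu_n + o(\mu_n)}$ members of $\cM$ on $\{1,\dotsc,n\}$ have a circuit or a cocircuit of size at most $K$.
\end{claim}
\begin{proof}[Proof of claim:]
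Let $Z$ be such a circuit or cocircuit of $M$, and let $i = |Z|$. For each $Z' \subseteq Z$, either no basis meets $Z$ in $Z'$, or the bases that do so are determined by the minor $M \con Z' \del (Z - Z')$. The first alternative holds for $Z' = Z$ if $Z$ is a circuit, and for $Z' = \varnothing$ if $Z$ is a cocircuit. So there are at most $2n^i(1+m_{\cM}(n-i))^{2^i-1}$ choices for $M$. Since $\mu_{n-i} = (2^{-i}+o(1))\mu_n$, the claim follows.
\end{proof}

\begin{claim}
At most $2^{5\mu_n/K + o(\mu_n)}$ members of $\cM$ on $\{1,\dotsc,n\}$ have rank in $[n/3,2n/3]$ and have no circuit or cocircuit of size at most $K$.
\end{claim}
\begin{proof}[Proof of claim:]
Fix the rank $r$. We encode such a matroid $M$ using $5\mu_n/K + o(\mu_n)$ bits. Let $J = J(n,r)$, let $\nu = \binom{n}{r} \le n\mu_n$, and let $d = r(n-r) \ge 2n^2/9$.

Let $A$ be a set of $\alpha\nu > 0$ vertices of $J$, and for each $(r-1)$-set $Y$, let $a_Y$ be the number of members of $A$ containing $Y$. We have $\sum_Y a_Y = r|A|$. By the Cauchy--Schwarz inequality, the average degree of $J[A]$ is
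\begin{equation}\label{degree}
\frac{1}{|A|}\sum_Y a_Y(a_Y-1) \ge \frac{r^2|A|}{\binom{n}{r-1}} - r \ge \alpha d - r.
\end{equation}

Fix an ordering of $V(J)$, and start with $A = V(J)$ and $S = \varnothing$. While $J[A]$ has a vertex of degree at least $n/100$, let $X$ be its first vertex of maximum degree. If $X$ is a basis, remove it from $A$. If not, add $X$ to $S$, and remove $X$ and its neighbours from $A$.

While $|A| \ge 10\nu/n$, inequality (\ref{degree}) shows that each addition to $S$ multiplies $|A|$ by at most $1 - d/(2\nu)$. Each later addition removes at least $n/100$ vertices. Hence $|S| = O(\nu n^{-2}\log n) = O(\mu_n n^{-1}\log n)$. From now on, $A$ denotes the final set. It is determined by $S$, and (\ref{degree}) gives $|A| \le 5\mu_n$.

Say that a flat $F$ \textit{covers} an $r$-set $X$ if $|F \cap X| > r_M(F)$; such an $X$ is a non-basis. For each $X \in S$, at most two flats suffice to cover $X$ and all adjacent non-bases. Indeed, if $r_M(X) \le r-2$, then $\cl_M(X)$ does so. Otherwise $X$ contains a unique circuit $C$, and an adjacent non-basis either contains $C$ or lies in $\cl_M(X)$, so $\cl_M(C)$ and $\cl_M(X)$ do so.

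Record $S$, and the set of pairs $(F,r_M(F))$ for these flats. Each of these is a subset of size $O(\mu_n n^{-1}\log n)$ of a fixed set of size at most $(n+1)2^n$, so this takes $O(\mu_n n^{-1}\log^2 n)$ bits. A set outside $A$ is a non-basis exactly when it is covered by a recorded flat, so it remains to specify the bases in $A$.

Call a circuit or cocircuit \textit{short} if it has size at most $n/50$. Record all of these, using $2\sum_{i \le n/50}\binom{n}{i} = o(\mu_n)$ bits. Define a graph $\Gamma$ on $V(J)$ by joining adjacent sets $X$ and $X-x+y$ whenever $x$ and $y$ lie in a short cocircuit $Z$ with $Z \cap X = \{x\}$, or in a short circuit $Z$ with $Z - X = \{y\}$. In either case, one of the two sets is a basis if and only if the other is. Every component of $\Gamma$ with an edge has more than $K$ vertices. So one bit for each such component contained in $A$, and at most $5\mu_n/K$ bits in all, determines which non-isolated vertices of $\Gamma$ are bases.

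Finally, record the set of circuit-hyperplanes in $A$. This is a subset of size $o(\mu_n)$ of a known set of size at most $5\mu_n$, so takes $o(\mu_n)$ bits. Let $X \in A$ be isolated in $\Gamma$, and not a circuit-hyperplane. The \textit{rows} of $X$ are the families $\{X-x+y: y \notin X\}$ for $x \in X$, and its \textit{columns} are the families $\{X-x+y: x \in X\}$ for $y \notin X$.

If $X$ is a non-basis, then some $X-x$ is dependent or some $X+y$ is nonspanning, so some row or column contains no basis. If $X$ is a basis, then none of its fundamental circuits or cocircuits is short, so for large $n$ each row and column contains at least $n/100$ bases. One of these lies outside $A$, since $X$ has degree less than $n/100$ in $J[A]$. Therefore $X$ is a basis if and only if each of its rows and columns contains a basis outside $A$. This determines $M$.
\end{proof}

The two claims give $\theta \le \max((1-2^{-K})\theta, 5/K)$, so $\theta \le 5/K$.
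\end{proof}

This already deals with excluded minors of rank or corank at most two.

\begin{corollary}\label{ranktwo}
If $N$ is sparse paving and has rank or corank at most $2$, then $\Ex(N)$ is small.
\end{corollary}
\begin{proof}
By duality we may assume that $r(N) \le 2$. If $M$ is $\delta$-crowded, with $n$ elements and rank $r$, then by averaging, some $(r-2)$-set $F$ lies in $\Omega(\delta n)$ circuit-hyperplanes. So $M \con F$ is a loopless rank-$2$ matroid with $\Omega(\delta n)$ parallel classes of size $2$. For large $n$ it has an $N$-minor, and Lemma~\ref{crowded} gives the result.
\end{proof}

\section{Thick Flats}

Let $K \ge 1$ be an integer. A flat is \textit{$K$-thick} if it has positive rank, and is not the union of $K$ or fewer of its proper subflats. Every point is $K$-thick, and a line is $K$-thick exactly when it has more than $K$ points. This notion and the next two lemmas are variants of ones used by Geelen and Kabell \cite{gk} and by Geelen and Nelson \cite{gn}.

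\begin{lemma}\label{cover}
The ground set of a matroid $M$ of positive rank is the union of at most $K^{r(M)-1}$ flats, each of which is $K$-thick.
\end{lemma}
\begin{proof}
If $E(M)$ is not $K$-thick, then it is the union of at most $K$ proper flats of positive rank. Apply induction to each of them.
\end{proof}

\begin{lemma}\label{longlines}
Let $k \ge 3$, $j \ge 1$ and $K \ge k^2$ be integers, let $\tau = K^j$, and call a line \emph{long} if it has more than $\tau$ points. If $1 \le r(M) \le j+1$ and $M$ has no $U_{3,k}$-minor, then $M$ has at most $\tau$ long lines, and all but at most $2\tau^2$ points of $M$ lie on exactly one long line.
\end{lemma}
\begin{proof}
Suppose that $M$ has a $K$-thick flat of rank at least $3$. Restricting to this flat and contracting gives a rank-$3$ minor that is not the union of $K$ or fewer lines. In this minor we can greedily choose $k$ points with no three collinear, a contradiction.

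By Lemma~\ref{cover}, $E(M)$ is therefore the union of at most $\tau$ points and lines. Each long line must be one of these. At most $\tau^2$ points lie on no long line, and at most $\tau^2$ lie on more than one.
\end{proof}

Let $(P_v: v \in S)$ be a finite family of flats of positive rank in a matroid $M$, with repetition allowed. For $X \subseteq S$, write $P(X) = \bigcup_{v \in X}P_v$. The function $X \mapsto r_M(P(X))-1$ is increasing and submodular, so it induces a matroid $D$ on $S$ (see \cite[Section 11.1]{oxley}). A set $I$ is independent in $D$ if and only if
\[ r_M(P(X)) \ge |X|+1 \quad\text{for all nonempty } X \subseteq I. \]
This is the Dilworth truncation construction, and we call $D$ the \textit{Dilworth matroid} of the family. Note that $r_M(P(X)) \ge r_D(X)+1$ for all nonempty $X \subseteq S$. In particular, $r(D) \le r(M)-1$.

\begin{lemma}\label{tight}
If $Y \subseteq S$ has at least two elements and $D|Y$ is connected, then $r_M(P(Y)) = r_D(Y)+1$.
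\end{lemma}
\begin{proof}
Let $B$ be a basis of $D|Y$, and call a nonempty set $X \subseteq B$ \textit{tight} if $r_M(P(X)) = |X|+1$. By submodularity, the union of two intersecting tight sets is tight. If $C_v$ is the fundamental circuit of an element $v \in Y - B$, then
\[ |C_v| \le r_M(P(C_v - v)) \le r_M(P(C_v)) \le |C_v|. \]
So $C_v - v$ is tight, and $P_v \subseteq \cl_M(P(B))$. Since $D|Y$ is connected, the sets $C_v - v$ are the edges of a connected hypergraph covering $B$. Hence $B$ is tight, and $r_M(P(Y)) = r_M(P(B)) = |B|+1$.
\end{proof}

\begin{definition}
A \textit{coarsening} of a matroid $M$ is the Dilworth matroid of a family $(P_v: v \in S)$ of $4^{|S|}$-thick flats of $M$.
\end{definition}

A coarsening need not be a minor of $M$, but its connected minors can be lifted to minors of $M$. We do this by choosing a point from each flat and contracting some of these points. Nelson \cite{nelson} obtained projections of projective geometries by contracting one point from each of a family of long lines; here thickness lets us choose the points generically.

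\begin{lemma}\label{lift}
Let $D$ be a coarsening of $M$, and let $R_0$ be a connected minor of $D$ with at least two elements. Let $R$ be obtained from $R_0$ by adding at most one new element in parallel with each element. Then $M$ has a minor isomorphic to a matroid $R'$ on $E(R)$ such that $r(R') = r(R)+1$, and every set of nullity at most $1$ in $R$ is independent in $R'$.
\end{lemma}
\begin{proof}
Let $(P_v : v \in S)$ be the family defining $D$. Write $R_0 = (D \con I)|Y$, where $I$ is independent. The set $Y$ lies in one component of $D|(Y \cup I)$, and we may discard the elements of $I$ outside this component. Lemma~\ref{tight} now gives
\[ r_M(P(Y \cup I)) = r(R) + |I| + 1. \]

Let $Z = E(R) \cup I$, and assign to each new element the flat of the element that it copies. Call $X \subseteq Z$ \textit{admissible} if $X - I$ has nullity at most $1$ in $R$. Subsets of admissible sets are admissible. If $X$ is admissible, then the elements of $S$ that are in $X$ or have a copy in $X$ form a set of rank at least $|X|-1$ in $D$. Therefore
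\begin{equation}\label{hall}
r_M(P(X)) \ge |X| \quad\text{for every admissible set } X.
\end{equation}

We now replace the sets $P_z$, for $z \in Z$, by singletons $\{p_z\}$, one at a time. At the step for $z$, choose $p_z \in P_z$ outside every flat of the form $\cl_M(P(X))$, with $X \subseteq Z$, that does not contain $P_z$. There are at most $2^{|Z|} \le 4^{|S|}$ such flats, so this is possible by thickness.

Each step preserves (\ref{hall}). Indeed, let $X$ be an admissible set containing $z$. If $P_z \subseteq \cl_M(P(X-z))$, then the rank of $P(X)$ does not change. Otherwise, its new rank is $r_M(P(X-z))+1 \ge |X|$.

Every pair in $Z$ is admissible, so the elements $p_z$ are distinct, and we identify $z$ with $p_z$. All admissible sets are now independent in $M$. The matroid $R' = (M|Z) \con I$ thus has the required independent sets, and has rank at most $r(R)+1$. Equality holds because $R$ has a spanning set of nullity $1$.
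\end{proof}

\section{The Reductions}

We pass from a crowded matroid to the dual of a coarsening, and then repeat this operation. The first step is the more delicate one. Only a proportion $O(1/n)$ of the $r$-sets are circuit-hyperplanes, so we work with the $(r+1)$-sets that contain one, which have positive density.

\begin{lemma}\label{first}
There is an integer-valued function $f_{\ref{first}}(\delta,k,t,j)$ with the following property. Let $\delta > 0$, and let $k \ge 3$, $t \ge 1$ and $j \ge 2$ be integers. If $M$ is a $\delta$-crowded matroid with no $U_{3,k}$-minor and at least $f_{\ref{first}}(\delta,k,t,j)$ elements, then some contraction of $M$ has a coarsening $D$ such that
\begin{itemize}
\item $D^*$ has $j+t+1$ elements and rank $t+2$, and
\item a proportion at least $\delta^2/15$ of the $t$-subsets of $E(D)$ are independent flats of $D^*$.
\end{itemize}
\end{lemma}
\begin{proof}
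Let $s = j+t+1$, let $K = \max(k^2,4^s)$, and let $\tau = K^j$. As in Lemma~\ref{longlines}, a line is \textit{long} if it has more than $\tau$ points. Suppose that $M$ has $n$ elements, rank $r$, and $h$ circuit-hyperplanes. Asymptotic notation refers to $n \to \infty$, with $\delta,k,t$ and $j$ fixed.

Let $F$ be an independent set of size $r-j$. For each nonloop $v$ of $M \con F$, let $P^F_v$ be the long line of $M \con F$ containing $v$ if there is exactly one, and the point of $M \con F$ containing $v$ otherwise. These flats are $K$-thick. Let $D_F$ be their Dilworth matroid, so $r(D_F) \le j-1$.

By a \textit{pair}, we mean a pair $(F,V)$ of disjoint subsets of $E(M)$ with $|F| = r-j$ and $|V| = j+1$. It is \textit{good} if $F$ is independent, $V \subseteq E(D_F)$, and $r_{D_F}(V-b) = j-1$ for all $b \in V$. We will show that many pairs are good.

By a \textit{triple}, we mean a triple $(G,V,e)$ in which $G$ and $V$ partition a circuit-hyperplane of $M$, the set $V$ has size $j+1$, and $e \notin G \cup V$. An $(r+1)$-set contains at most one circuit-hyperplane, so $(G,V,e) \mapsto (G+e,V)$ is an injection from triples to pairs. For large $n$, the proportion of pairs in its image is
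\begin{equation}\label{ratio}
\frac{h\binom{r}{j+1}(n-r)}{\binom{n}{r+1}\binom{r+1}{j+1}} = \frac{h(r-j)}{\binom{n}{r}} \ge \frac{\delta}{4}.
\end{equation}

For each $(r-j-1)$-set $G$, let $\cV_G$ be the family of sets $V \subseteq E(M)-G$ for which $G \cup V$ is a circuit-hyperplane, and let $W_G$ be the union of these sets. If $V \in \cV_G$, then $M \con G$ has rank $j+1 \ge 3$, and $V$ is a circuit-hyperplane of $M \con G$. So $\{v\}$ is a point of $M \con G$ for every $v \in W_G$.

Call $v \in W_G$ \textit{ordinary} if it lies on exactly one long line of $M \con G$, and denote this line by $L_v$. A triple $(G,V,e)$ is \textit{typical} if
\begin{enumerate}[(a)]
\item\label{ta} $e \in W_G$, and all elements of $V+e$ are ordinary,
\item\label{tb} every flat of $M \con G$ that is spanned by long lines and contains $e$ also contains $L_e$, and
\item\label{tc} every $v \in V$ with $L_v \ne L_e$ lies on exactly one long line of $M \con (G+e)$.
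\end{enumerate}

\begin{claim}
A proportion at least $\delta/3 - o(1)$ of the triples are typical.
\end{claim}
\begin{proof}[Proof of claim:]
Let $n' = n-r+j+1$, and let $d_G = (j+1)|\cV_G|/\binom{n'}{j}$. No $j$-set lies in two members of $\cV_G$, so $d_G$ is the proportion of $j$-subsets of $E(M)-G$ that lie in one. These subsets are contained in $W_G$, so $|W_G| \ge d_Gn'$. The mean of $d_G$ over all $G$ is $hr/\binom{n}{r-1} \ge \delta/3$. Since $d_G$ is proportional to $|\cV_G|$, the Cauchy--Schwarz inequality gives
\[ \sum_G |\cV_G||W_G| \ge n'\sum_G |\cV_G|d_G \ge \frac{\delta n'}{3}\sum_G|\cV_G|. \]
Hence a proportion at least $\delta/3-o(1)$ of the triples have $e \in W_G$. The mean number of triples with a given $G$ is $\Omega(n^{j+1})$. It thus suffices to show that, for each $G$ with $\cV_G \ne \varnothing$, only $O(n^j)$ triples with $e \in W_G$ are not typical.

By Lemma~\ref{longlines}, at most $2\tau^2$ elements of $W_G$ are not ordinary. At most $2^\tau$ flats of $M \con G$ are spanned by long lines, and such a flat contains at most one point of any line that it does not contain. So at most $\tau2^\tau$ ordinary elements $e$ violate (\ref{tb}).

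Now fix an ordinary element $e$, and let $L \ne L_e$ be a long line of $M \con G$. Since $e \notin L$, the points of $L$ remain distinct in $M \con (G+e)$, and span a long line there. By Lemma~\ref{longlines}, at most $2\tau^2$ elements of $L \cap W_G$ fail to lie on exactly one long line of $M \con (G+e)$. So for each $e$, at most $2\tau^3$ ordinary elements $v$ can violate (\ref{tc}).

Finally, $|\cV_G| = O(n^j)$, and each element lies in $O(n^{j-1})$ members of $\cV_G$. Each of these kinds of failure therefore accounts for $O(n^j)$ triples.
\end{proof}

\begin{claim}
If $(G,V,e)$ is typical, then $(G+e,V)$ is good.
\end{claim}
\begin{proof}[Proof of claim:]
Let $M_0 = M \con G$ and $F = G+e$. Since $\{e\}$ is a point of $M_0$, the set $F$ is independent and $M \con F$ is loopless. For all $v \in V$ we have
\begin{equation}\label{contains}
L_v - e \subseteq P^F_v.
\end{equation}
If $L_v \ne L_e$, this follows from (\ref{tc}), as $L_v$ spans a long line of $M \con F$. If $L_v = L_e$, it holds because $L_v - e$ is the point of $M \con F$ containing $v$.

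Let $D_0$ be the Dilworth matroid of the family $(L_v: v \in V+e)$ in $M_0$, and let $b \in V$. Each nonempty $X \subseteq V-b$ is independent in $M_0$, and its closure lies in $V$, so contains no long line. Hence $r_{M_0}(L(X)) \ge |X|+1$, and $V-b$ is independent in $D_0$. The element $e$ is not a loop of $D_0$, so there is a $(j-1)$-set $B \subseteq V-b$ such that $B+e$ is independent in $D_0$.

Let $X \subseteq B$ be nonempty. If $e \notin \cl_{M_0}(L(X))$, then $r_{M_0}(L(X)+e) \ge |X|+2$. Otherwise, (\ref{tb}) gives
\[ r_{M_0}(L(X)+e) = r_{M_0}(L(X+e)) \ge |X|+2. \]
In both cases, (\ref{contains}) implies that $r_{M \con F}(P^F(X)) \ge |X|+1$. So $B$ is independent in $D_F$, and $r_{D_F}(V-b) = j-1$.
\end{proof}

By (\ref{ratio}) and the two claims, a proportion at least $\delta^2/15$ of the pairs are good when $n$ is large. Fix $F$ such that $(F,V)$ is good for at least this proportion of the sets $V$. All these sets lie in $E(D_F)$, so $|E(D_F)| \ge s$ for large $n$. By averaging, there is an $s$-set $S \subseteq E(D_F)$ such that $(F,V)$ is good for a proportion at least $\delta^2/15$ of the $(j+1)$-subsets $V$ of $S$.

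The matroid $D = D_F|S$ is a coarsening of $M \con F$ with rank $j-1$, so $r(D^*) = t+2$. If $V \subseteq S$ and $(F,V)$ is good, then $V-b$ spans $D$ for every $b \in V$. Thus $(S-V)+b$ is independent in $D^*$ for every $b \in V$, and $S-V$ is an independent flat of $D^*$.
\end{proof}

The second step needs no excluded minor.

\begin{lemma}\label{second}
There is an integer-valued function $f_{\ref{second}}(\delta,t,u)$ with the following property. Let $\delta > 0$, and let $t,u \ge 1$ be integers. Let $N$ be a matroid with rank $t+2$ and at least $f_{\ref{second}}(\delta,t,u)$ elements, in which a proportion at least $\delta$ of the $t$-sets are independent flats. Then $N$ has a coarsening $D$ such that
\begin{itemize}
\item $D^*$ has $t+u$ elements and rank $u-1$ or $u$, and
\item a proportion at least $\delta/2$ of the $u$-subsets of $E(D)$ span $D^*$.
\end{itemize}
\end{lemma}
\begin{proof}
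Let $K = 4^{t+u}$. Let $Y$ be the set of elements $v$ that lie in a $K$-thick flat of rank at least $2$, and choose such a flat $P_v$ for each $v \in Y$.

Each element of an independent flat is a point by itself. By Lemma~\ref{cover}, at most $K^{t+1}$ such elements lie outside $Y$. So if $N$ has enough elements, then a proportion at least $\delta/2$ of all $t$-sets are independent flats contained in $Y$, and consequently $|Y| \ge t+u$. By averaging, there is a $(t+u)$-set $S \subseteq Y$ in which a proportion at least $\delta/2$ of the $t$-subsets are independent flats of $N$. Let $D$ be the Dilworth matroid of $(P_v: v \in S)$.

Let $T \subseteq S$ be one of these flats, and let $X \subseteq T$ be nonempty. Then $X$ is an independent flat of $N$. It is a proper subset of $P(X)$, since each $P_v$ has more than $K > t$ points. So $r_N(P(X)) \ge |X|+1$. Therefore $T$ is independent in $D$, and $S-T$ spans $D^*$. Finally, $t \le r(D) \le r(N)-1 = t+1$, which gives the rank of $D^*$.
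\end{proof}

\section{Finding a Geometry}

In a class of quadratic density, a random sample of linear size is likely enough to hit some point twice. Applying this at many scales shows that a random set is rarely close to being a basis.

\begin{lemma}\label{geometry}
There is an integer-valued function $f_{\ref{geometry}}(\delta,k,g)$ with the following property. Let $\delta > 0$, let $k,g \ge 2$ be integers, and let $N$ be a matroid of rank $\rho \ge f_{\ref{geometry}}(\delta,k,g)$. Choose $v_1,\dotsc,v_\rho$ independently and uniformly from $E(N)$. If $r_N(\{v_1,\dotsc,v_\rho\}) \ge \rho-1$ with probability at least $\delta$, then $N$ has a $U_{2,k}$-minor, or a $\PG(g-1,q)$-minor for some prime power $q$.
\end{lemma}
\begin{proof}
Let $c$ be given by Theorem~\ref{grt}, and let $\gamma = \exp(-1/(36c)) < 1$. Choose an integer $H \ge 1$ with $H\gamma^{H-1} < \delta$, and set $f_{\ref{geometry}}(\delta,k,g) = 2^{H+1}$. Suppose that $N$ has none of the stated minors.

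For $\ell \in \{2,4,\dotsc,2^H\}$, let $F_\ell = \cl_N(\{v_1,\dotsc,v_{\rho-2\ell}\})$. Let $\mathcal{E}_\ell$ be the event that $r(N \con F_\ell) \le 3\ell$, and that the $\ell$ elements $v_{\rho-2\ell+1},\dotsc,v_{\rho-\ell}$ lie in distinct points of $N \con F_\ell$.

Condition on $v_1,\dotsc,v_{\rho-2\ell}$. If $r(N \con F_\ell) \le 3\ell$, then $N \con F_\ell$ has at most $9c\ell^2$ points. The probability that independent, identically distributed samples lie in distinct points is greatest when all points are equally likely. So the conditional probability of $\mathcal{E}_\ell$ is at most
\[ \exp\left(-\frac{\ell(\ell-1)}{18c\ell^2}\right) \le \gamma. \]
The events $\mathcal{E}_{\ell'}$ with $\ell' > \ell$ are determined by the elements on which we conditioned. Hence any $H-1$ given events hold together with probability at most $\gamma^{H-1}$.

If $r_N(\{v_1,\dotsc,v_\rho\}) \ge \rho-1$, then at most one $v_i$ is spanned by its predecessors. In that case $r(N \con F_\ell) \le 2\ell+1$ for every $\ell$, and all but at most one of the events $\mathcal{E}_\ell$ hold. This has probability at most $H\gamma^{H-1} < \delta$, a contradiction.
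\end{proof}

\section{The Main Theorems}

A class is small if and only if its dual class is, and $U_{5,16}^* = U_{11,16}$. So Theorem~\ref{upper} is equivalent to the following:

\begin{theorem}\label{restated}
Let $k \ge 3$ be an integer. If $\cM$ is a minor-closed class that is not small and does not contain $U_{3,k}$, then $\cM$ contains $U_{5,16}$ and $U_{11,16}$.
\end{theorem}
\begin{proof}
Let $\delta$ be given by Lemma~\ref{crowded}, and let $\delta_1 = \delta^2/15$. Set
\[ u = f_{\ref{geometry}}(\delta_1/4,k,11)+1, \qquad t = u^2, \qquad j = \max(2,f_{\ref{second}}(\delta_1,t,u)). \]
Choose a $\delta$-crowded matroid $M \in \cM$ with at least $f_{\ref{first}}(\delta,k,t,j)$ elements. Lemma~\ref{first} gives a coarsening $D_1$ of a contraction of $M$. Applying Lemma~\ref{second} to $D_1^*$ gives a coarsening $D_2$ of $D_1^*$.

Choose $u$ elements of $D_2^*$ independently and uniformly. They are distinct with probability at least $1/2$, since $t = u^2$, so they span $D_2^*$ with probability at least $\delta_1/4$. When they do, the first $r(D_2^*)$ of them have rank at least $r(D_2^*)-1$, because $r(D_2^*) \in \{u-1,u\}$. Thus Lemma~\ref{geometry} applies to $D_2^*$.

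\begin{claim}
$D_2^*$ has a $\PG(10,q)$-minor for some prime power $q$.
\end{claim}
\begin{proof}[Proof of claim:]
Otherwise $D_2^*$ has a $U_{2,k}$-minor, so $D_2$ has a $U_{k-2,k}$-minor. Adding one parallel element to this minor gives a matroid in which every $(k-1)$-set has nullity $1$. By Lemma~\ref{lift}, $D_1^*$ has a $U_{k-1,k+1}$-minor, so $D_1$ has a $U_{2,k+1}$-minor. By Lemma~\ref{lift} again, $M$ has a $U_{3,k+1}$-minor, a contradiction.
\end{proof}

Let $a \in \{5,11\}$, and let $b = 16-a$. By Lemma~\ref{nearlyuniform}(\ref{nu5}) and duality, $D_2$ has a connected, nearly uniform minor $R$ with rank $b$ and $16$ elements. Let $R'$ be the minor of $D_1^*$ obtained from $R$ by Lemma~\ref{lift}. Then $R'$ has rank $b+1$, and all its $b$-sets are independent.

\begin{claim}
$R'$ is connected.
\end{claim}
\begin{proof}[Proof of claim:]
For each element $e$, the set $E(R)-e$ spans $R$, so contains a $(b+1)$-set of nullity $1$ in $R$. This set is a basis of $R'$, so $R'$ has no coloops. Every component of $R'$ therefore contains a circuit, and has rank at least $b$. Since $2b > b+1$, there is only one component.
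\end{proof}

Now $(R')^*$ is a connected minor of $D_1$ with rank $a-1$ and $16$ elements. Each of its $a$-sets is spanning, so has nullity $1$. A last application of Lemma~\ref{lift} shows that $M$ has a $U_{a,16}$-minor.
\end{proof}

The remaining results follow quickly.

\begin{proof}[Proof of Theorem~\ref{rankthree}]
If $k \le 14$, then $U_{3,k}$ is a minor of $U_{5,16}$, so $\Ex(U_{3,k})$ is small by Theorem~\ref{restated}. If $k \ge 15$, then $\Ex(U_{3,k})$ contains $\Ex(U_{3,15})$, which is not small by Theorem~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sets}]
Sufficiency follows from Corollary~\ref{ranktwo} and Theorem~\ref{upper}. For necessity, suppose that every $U \in \cU$ has rank and corank at least $3$, and is a minor of neither $U_{5,16}$ nor $U_{11,16}$. Then the rank and corank of $U$ are both at least $6$, or one of them is at least $12$. So $U$ has a minor in $\{U_{3,15},U_{6,12},U_{12,15}\}$, and $\Ex(\cU)$ is not small by Theorem~\ref{lower}.
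\end{proof}

\begin{proof}[Proof of Corollary~\ref{single}]
Sufficiency is Corollary~\ref{ranktwo}. The class of sparse paving matroids is minor-closed, so if $N$ is not sparse paving, then $\Ex(N)$ is not small by Theorem~\ref{counts}.

Suppose that $N$ is sparse paving, with rank and corank at least $3$. By duality we may assume that its corank is at least $103$. Contracting $r(N)-3$ independent elements gives a simple rank-$3$ matroid with at least $106$ elements, and at most three on each line. The lines spanned by $14$ of its elements cover at most $14 + \binom{14}{2} = 105$ elements, so we can greedily find a $U_{3,15}$-restriction. Thus $\Ex(N)$ contains $\Ex(U_{3,15})$, and is not small.
\end{proof}

\end{document}
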